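\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand\silh{\operatorname{silh}}
\newcommand\diam{\operatorname{diam}}

\title{The Average Size of Silhouettes under First-Order Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Glisse and Lazard proved that a polyhedron with $n$ faces and no short edges has a silhouette of expected size $O(\sqrt n)$ if it approximates a surface to second order, that is, with error $O(1/n)$ for faces of size $1/\sqrt n$. We show that, where the mesh is well shaped, this accuracy is needed only at the vertices. At the other points the error may be larger by a factor of order $\sqrt n$, namely a constant fraction of the size of the faces. As in their theorem, the surface is any closed topological surface whose silhouettes have finite average length, and the bound depends on it only through that length.
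\end{abstract}

\section{Introduction}

Seen from a given point, some faces of a polyhedron are turned towards the observer and the others are turned away. The edges between the two kinds form the silhouette. Experiments by Kettner and Welzl~\cite{KW} and by McGuire~\cite{McG} show that these edges are usually a small part of the mesh.

Most theoretical explanations concern convex polytopes. Kettner and Welzl~\cite{KW} treat approximations of a sphere, Alt, Glisse and Goaoc~\cite{AGG} give average and worst-case bounds, Glisse, Lazard, Michel and Pouget~\cite{GLMP} treat random polytopes, and Black and Criado~\cite{BC} study random shadows in higher dimensions. Without convexity, the strongest result we know of is that of Glisse and Lazard~\cite{GL}. They consider a polyhedron with $n$ triangular faces and edges of length at least $\alpha/\sqrt n$, and a homeomorphism $f$ from it onto a surface $S$ such that
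\begin{equation}
|x-f(x)|<\frac{\beta\,h(x)}{\sqrt n}\quad\text{for every point }x, \tag{GL}
\end{equation}
where $h(x)$ is the least height of a face containing $x$. They bound the expected size of the silhouette by $(15\beta+24\silh(S)/\alpha)\sqrt n$, where $\silh(S)$ is the average length of the silhouettes of $S$.

Condition (GL) is the accuracy one gets by interpolating a surface of bounded curvature. On rougher surfaces it can fail badly, even if $S$ is convex and $C^1$, the faces are fat and all the vertices lie on $S$. We prove that (GL) is needed only at the vertices and near badly shaped parts of the mesh. Elsewhere $|x-f(x)|\le c\,h(x)$ is enough, with $c$ independent of $n$. For fat meshes of low density we also allow an arbitrarily large constant $c$ and drop the homeomorphism. Sharply folded edges are then the only obstruction to the $O(\sqrt n)$ bound.

As in~\cite{GL}, we charge the dihedral angles of the mesh to the silhouettes of $S$. The new ingredient is a flatness estimate: a piece of $S$ lies in a slab whose width is at most a constant times the average length of the silhouettes around it. Its analogue for graphs is known, being the embedding of functions of two variables with bounded Hessian into continuous functions~\cite{Dem}. See~\cite{ABC,MS} for polyhedral approximation of graphs with control of curvature. Our surfaces need not be graphs, even locally, and the proof is geometric. It borrows Milnor's way of measuring curvature by counting maxima~\cite{Mil} and a form of Moore's triod theorem~\cite{Moo}. Orponen~\cite{Orp} uses a simplex with randomly chosen faces to approximate a function by an affine map, and our random cone plays a similar role. Lemma~\ref{cap} is a relative of Topping's bound on the diameter of a smooth surface~\cite{Top}.

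Section~\ref{def} fixes the definitions. Section~\ref{results} contains the results and their proofs, and Section~\ref{concl} lists some remaining questions.

\section{Definitions}\label{def}

We write $B(p,r)$ for an open ball. A \emph{slab} of width $w$ is the closed region between two parallel planes at distance $w$. A \emph{continuum} is a nonempty compact connected set. A shape parameter $\rho\ge3$ is fixed throughout, and $A\lesssim A'$ means $A\le CA'$ with $C$ depending only on $\rho$.

\subsection{Polyhedra}

A polyhedron $P$ is a closed simplicial surface in $\mathbb R^3$. An edge $e$ has length $l_e$ and exterior dihedral angle $\theta_e\in[0,\pi)$. The union of its two faces is $T_e$, with interior $T_e^\circ$ in $P$. The directions from which $e$ is on the silhouette form two lunes of angle $\theta_e$. So, for a uniformly random viewpoint at infinity, the expected number of silhouette edges, hidden or not, is~\cite{McG,GL}
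\begin{equation}\label{E}
E(P)=\frac1\pi\sum_e\theta_e .
\end{equation}

A face is \emph{fat} if its diameter is at most $\rho$ times its least height. A vertex is \emph{regular} if it belongs to at most $\rho$ faces, all fat. An edge $e$ is \emph{regular} if the four vertices of $T_e$ are regular.

\subsection{General surfaces}

Let $S\subset\mathbb R^3$ be a compact connected topological surface without boundary. We use the definitions of~\cite{GL}. Given a viewpoint at infinity, consider a line of sight and a component of its intersection with $S$. Suppose that some open segment of the line contains this component and lies in the closure of one side of $S$. Then the point of the component nearest to the viewpoint is on the silhouette. The length of the silhouette is measured after projection along the viewing direction, with multiplicity. Its average over all directions is $\silh(S)$, which we always assume finite.

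We work with a lower bound for this length, defined through plane sections. Planes $\Pi=\{x:a\cdot x=t\}$ carry the measure $d\Pi=da\,dt$, where $da$ is the uniform probability on the unit sphere. The planes meeting a connected set of diameter $s$ have measure at least $s/2$. For a unit vector $b$ parallel to $\Pi$, a \emph{$b$-peak} is a strict local maximum of $x\mapsto b\cdot x$ on $S\cap\Pi$. For a Borel set $U\subset S$, put
\[
\kappa(\Pi,U)=\int\#\{b\text{-peaks in }U\}\,db,\qquad
\mu(U)=\frac1{2\pi}\int\kappa(\Pi,U)\,d\Pi ,
\]
where $db$ is arc length on the unit circle. For a smooth section, $\kappa$ is the total curvature. Being a peak is a Borel condition, and each pair $(\Pi,b)$ has countably many peaks, so $\mu$ is a Borel measure.

The word ``strict'' does not affect $\kappa$. On a compact planar set, only countably many $b$ have more than one maximizer. Applying this to the intersections of the set with rational closed discs shows that, for all but countably many $b$, every local maximum is strict. In particular, if $U$ is open and $U\cap\Pi$ is compact and nonempty, then $\kappa(\Pi,U)\ge2\pi$. This gives the first inequality in
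\begin{equation}\label{mu}
\tfrac12\diam S\le\mu(S)\le\silh(S).
\end{equation}
For the second, note that a small closed half-disc of $\Pi$ above a $b$-peak meets $S$ only at the peak. The peak is therefore on the silhouette for the direction $a\times b$. For fixed $a$ and $b$, the integral over $t$ of the number of peaks is at most the length of this silhouette, because projecting onto $a$ does not increase length. It remains to average over $(a,b)$.

\section{Main results}\label{results}

Let $P$ be a polyhedron with $n$ faces and $f:P\to S$ a homeomorphism. Let $\alpha>0$ and $\beta\ge0$. Our hypotheses are the following.
\begin{enumerate}
\item Every edge has length at least $\alpha/\sqrt n$.
\item Every $x\in P$ satisfies $|x-f(x)|\le c\,h(x)$.
\item If $x$ is a vertex, or lies in $T_e$ for an edge $e$ that is not regular, then $|x-f(x)|\le\beta\,h(x)/\sqrt n$.
\end{enumerate}

\begin{theorem}\label{main}
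There are constants $c,C>0$, depending only on $\rho$, such that Hypotheses 1--3 imply
\[
E(P)\le C\Bigl(\beta+\frac{\silh(S)}{\alpha}\Bigr)\sqrt n .
\]
\end{theorem}

Up to the value of the constant, this contains the main theorem of~\cite{GL}. Indeed, (GL) implies Hypothesis~3, and it implies Hypothesis~2 when $\beta\le c\sqrt n$. When $\beta>c\sqrt n$, the total number $3n/2$ of edges is already $\lesssim\beta\sqrt n$.

Our second result needs neither a small constant nor a homeomorphism. Following~\cite{BSVK}, say that $P$ has \emph{low density} if every ball, of any radius $r$, meets at most $\rho$ faces of diameter at least $r$. Let $F(P)$ be the number of edges with $\theta_e>\pi/2$.

\begin{theorem}\label{second}
Let $P$ be a polyhedron of low density, with $n$ faces, all fat, that satisfies Hypothesis~1. Let $f$ be a continuous map from the union of its edges to $S$, with $|x-f(x)|\le\rho\,h(x)$ at every point and $|x-f(x)|\le\beta\,h(x)/\sqrt n$ at the vertices. If $g$ is the genus of $S$ and $M=\silh(S)\sqrt n/\alpha$, then
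\[
\tfrac12F(P)\le E(P)\le F(P)+C\bigl(\beta\sqrt n+M+g\log(2+M)\bigr),
\]
where $C$ depends only on $\rho$. In particular, for fixed $S,\alpha,\beta,\rho$, we have $E(P)=O(\sqrt n)$ if and only if $F(P)=O(\sqrt n)$.
\end{theorem}

We discuss the hypotheses in Section~\ref{meaning}, and prove the two theorems in Sections~\ref{proof} and~\ref{general}.

\subsection{Meaning of the hypotheses}\label{meaning}

Consider a mesh of bounded degree whose faces are fat and of size about $1/\sqrt n$. Condition (GL) asks for an error $O(1/n)$ at every point. Theorem~\ref{main} asks for it at the vertices only, and accepts an error of order $1/\sqrt n$ elsewhere. If $f$ fixes the vertices, we can take $\beta=0$.

Every $C^1$ surface has such meshes. Take a $C^1$ triangulation, cut each triangle into $k^2$ congruent ones, and join the images of the vertices by flat faces. For large $k$ this gives a polyhedron~\cite[Chapter~II]{Mun} with $n=\Theta(k^2)$ fat faces, bounded degree, edges of length $\Theta(1/k)$ and error $o(1/k)$. So Theorem~\ref{main} applies with $\beta=0$.

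For example, let $S$ be a convex $C^1$ surface given near the origin by $z=(x^2+y^2)^{(1+s)/2}$, with $0<s<1$, and let the origin be a vertex. The midpoint of an edge at the origin is at distance $\Omega(k^{-1-s})$ from $S$. Thus (GL) forces $\beta=\Omega(n^{(1-s)/2})$, and the bound of~\cite{GL} has order at least $n^{1-s/2}$, which is almost linear for small $s$. Theorem~\ref{main} gives $O(\sqrt n)$, and it needs no information on where, or how often, the surface is rough.

The remaining restrictions have a purpose. A cube triangulated along a regular grid shows that the term $\silh(S)\sqrt n/\alpha$ is needed. Lifting every other row of vertices in one of its sides by about $\beta h/\sqrt n$ creates $\Theta(n)$ angles of order $\beta/\sqrt n$. So the term $\beta\sqrt n$ is needed too, and the accuracy at the vertices cannot be relaxed.

Thin faces also need more than Hypothesis~2. Take a Schwarz lantern with $k$ vertices on each of $Ak^2$ equally spaced circles of a fixed cylinder, closed by two flat caps. For a large constant $A$, it is inscribed and satisfies Hypotheses 1 and~2, but a constant fraction of its angles $\theta_e$ stay bounded away from zero.

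\subsection{Proof of Theorem~\ref{main}}\label{proof}

We bound each angle in~\eqref{E} separately. The first estimate is a local version, with other constants, of the main lemma of~\cite{GL}. We include a proof since we need it for $\mu$ and under a local assumption.

\begin{lemma}\label{edge}
Let $T_1,T_2$ be the faces at an edge $e$, with least heights $h_1,h_2$. If $|x-f(x)|\le\varepsilon h_i$ on $T_i$ for $i=1,2$, then
\[
\theta_e\le100\pi\varepsilon+22\pi\,\mu(f(T_e^\circ))/l_e .
\]
\end{lemma}

Our main lemma replaces the error on the faces by the error at the vertices. Let $N_e$ be the union of the open stars of the four vertices of $T_e$.

\begin{lemma}\label{regular}
If $c$ is small enough in terms of $\rho$, then under Hypotheses 2 and~3 every regular edge satisfies
\[
\theta_e\lesssim\beta/\sqrt n+\mu(f(N_e))/l_e .
\]
\end{lemma}

To deduce Theorem~\ref{main}, apply Lemma~\ref{regular} to the regular edges, and Lemma~\ref{edge} with $\varepsilon=\beta/\sqrt n$ to the others. A point of $P$ lies in at most three sets $T_e^\circ$. It lies in at most three open stars, and hence in $N_e$ for at most $6\rho$ regular edges. Summing over the $3n/2$ edges and using Hypothesis~1 gives $E(P)\lesssim\beta\sqrt n+\mu(S)\sqrt n/\alpha$. We conclude by~\eqref{mu}.

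\begin{proof}[Proof of Lemma~\ref{edge}]
We may assume $\varepsilon\le1/100$ and $h_1\le h_2$. Let $u$ be a unit vector along $e$, and $n_i$ the unit vector orthogonal to $e$ that points into $T_i$. The unit vectors $\nu\perp u$ with $\nu\cdot n_i<-40\varepsilon$ for $i=1,2$ have measure at least $\theta_e-40\pi\varepsilon$. The planes $\Pi$ that cut the middle half of $e$ and whose normal satisfies $|a\cdot u|\ge1/2$ have measure $3l_e/16$.

Fix such $\nu$ and $\Pi$, and put the origin at $\Pi\cap e$. It is at distance at least $h_i/4$ from the other sides of $T_i$. Hence the half-discs of radius $h_i/5$ in $T_i$, centred at the origin, form a closed topological disc $D\subset T_e^\circ$. The function $a\cdot f$ has opposite signs at $\pm h_1u/5$. So some $x_0\in e\cap D$ has $f(x_0)\in\Pi$, and $\nu\cdot f(x_0)\ge-\varepsilon h_1$.

Now let $x\in\partial D$ with $f(x)\in\Pi$. For some $i$ we have $x=\xi u+\eta n_i\in T_i$ and $|x|\ge h_i/5$. From $|a\cdot x|\le\varepsilon h_i$ we get $|\xi|\le2\eta+2\varepsilon h_i$, and so $\eta\ge h_i/20$. Therefore $\nu\cdot f(x)<-2\varepsilon h_i+\varepsilon h_i\le-\varepsilon h_1$. The maximum of $\nu$ on $f(D)\cap\Pi$ is thus attained away from $f(\partial D)$, and is a local maximum on $S\cap\Pi$.

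Projecting $\nu$ onto $\Pi$ and normalizing shrinks arc length by a factor of at most $2$, since $|a\cdot u|\ge1/2$. So $\kappa(\Pi,f(T_e^\circ))\ge(\theta_e-40\pi\varepsilon)/2$. Integrating over $\Pi$ gives $\theta_e\le40\pi\varepsilon+\frac{64\pi}{3}\mu(f(T_e^\circ))/l_e$.
\end{proof}

Lemma~\ref{regular} rests on the following flatness estimate. Let $R\ge10^5$ be an absolute constant, to be fixed in its proof. Given $p\in S$ and $r>0$, write $B=B(p,Rr)$ and let $\Sigma$ be the component of $S\cap B$ that contains $p$. A \emph{neck} of $B$ is a simple closed curve $\Gamma\subset\Sigma\cap B(p,Rr/10)$ such that no component of $S\setminus\Gamma$ is contained in $B$.

\begin{lemma}\label{flat}
Let $\gamma\subset S$ be a continuum that contains $p$ and lies within distance $r$ of $p$. If $B$ has no neck, then $\gamma$ lies in a slab of width $C_0\,\mu(\Sigma)$, where $C_0\ge1$ is an absolute constant.
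\end{lemma}

\begin{corollary}\label{disc}
Let $\gamma$ be as above. If $\Sigma$ is contained in an open topological disc $\Delta\subset S$, then $\gamma$ lies in a slab of width $C_0\,\mu(\Delta)$, whether or not $B$ has a neck.
\end{corollary}

We pass from slabs to angles by computing a volume. Suppose that the two faces at $e$ are fat and that the vertices of $T_e$ lie in a slab of width $w$. The heights of these faces are at least $l_e/\rho$ and their diameters are at most $\rho l_e$. The tetrahedron spanned by $T_e$ therefore has volume at least $\frac16l_e(l_e/\rho)^2\sin\theta_e$ and at most $\pi(\rho l_e)^2w$. Hence
\begin{equation}\label{sine}
\sin\theta_e\le6\pi\rho^4\,w/l_e .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{regular}]
We require $c\le1/400$. If $\theta_e>\pi/2$, Lemma~\ref{edge} with $\varepsilon=c$ gives $\theta_e\le44\pi\mu(f(N_e))/l_e$. It is therefore enough to bound $\sin\theta_e$.

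By regularity, the heights and diameters of all faces meeting $N_e$ are comparable to $l_e$, within factors depending on $\rho$. Let $k$ be an integer, chosen below in terms of $\rho$. Take $c$ so small that $f$ moves the points of these faces by at most $\delta=l_e/(4\rho k)$. Cut each face of $T_e$ into $k^2$ congruent \emph{cells}, by lines parallel to its sides, and put $r=3\rho l_e/k$.

Let $Z$ be the union of two cells with a common side, possibly on $e$. Pick $x\in Z$ and put $p=f(x)$. Then $f(Z)$ lies within distance $r$ of $p$. Some vertex $v$ of $T_e$ has barycentric coordinate $\lambda_v(x)\ge1/3$. Let $\Delta$ be the image of the open star of $v$, which is an open disc.

We claim that $\Sigma\subset\Delta$. Otherwise a path in $\Sigma$ leads from $p$ out of $\Delta$. Pulling back its initial part gives a path in the closed star of $v$, from $x$ to the link of $v$, that stays within distance $Rr+2\delta\le2Rr$ of $x$. Along this path $\lambda_v$ takes every value in $[0,1/3]$. But the values it takes in any one face lie in an interval of length $\lesssim Rr/l_e\lesssim1/k$, and there are at most $\rho$ faces. We choose $k$ large enough to make this impossible.

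By Corollary~\ref{disc}, each set $f(Z)$ now lies in a slab of width $w=C_0\,\mu(f(N_e))$. Let $y_1,y_2,y_3$ be the images of the vertices of one cell of $Z$, and $y_4$ the image of the fourth vertex of $Z$. The triangle $y_1y_2y_3$ has heights at least $l_e/(\rho k)-2\delta=l_e/(2\rho k)$, and the tetrahedron $y_1y_2y_3y_4$ has volume at most $\pi r^2w$. So $y_4$ is at distance $\lesssim w$ from the plane of the triangle. Its projection on that plane has barycentric coordinates of size $\lesssim1$. Every affine function $\phi$ with unit gradient thus satisfies
\[
|\phi(y_4)|\lesssim w+\max_{i\le3}|\phi(y_i)| .
\]
Choose $\phi$ to vanish at the images of the vertices of one cell. Every other cell is reached in at most $2k^2$ steps, so $|\phi|\lesssim w$ at the images of the four vertices of $T_e$. By Hypothesis~3, the vertices themselves lie in a slab of width $\lesssim w+\beta l_e/\sqrt n$. Now apply~\eqref{sine}.
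\end{proof}

The flatness estimate uses two technical lemmas, proved at the end of this section. The first bounds the height of a cap.

\begin{lemma}\label{cap}
Let $U\ne S$ be a connected open subset of $S$, and $z$ an affine function with unit gradient. If $z\le0$ on the boundary of $U$ in $S$, then $z\le8\pi\mu(U)$ on $U$.
\end{lemma}

The second describes a typical section $X=S\cap\Pi$. A point $q$ of a continuum $Y\subset X$ is an \emph{exit} of $Y$ if $X$ contains arbitrarily small continua through $q$ that are not contained in $Y$. A \emph{chord} of $Y$ is a segment between two distinct points of $Y$.

\begin{lemma}\label{sections}
Almost every plane $\Pi$ has the following properties.
\begin{enumerate}
\item[(i)] $\kappa(\Pi,S)$ is finite, and every neighbourhood in $S$ of a point of $X$ has points strictly on both sides of $\Pi$.
\item[(ii)] Every continuum $Y\subset X$ has at most two exits.
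\item[(iii)] Let $Y\subset X$ be a continuum with $\kappa(\Pi,Y)\le1/2$. If $Y$ is a point, this point is an exit. Otherwise $Y$ is an arc, its two ends are exits, and every chord makes an angle at most $\kappa(\Pi,Y)$ with the chord between the ends.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Corollary~\ref{disc}]
If there is no neck, use Lemma~\ref{flat}. A neck $\Gamma$ bounds a disc in $\Delta$, which is a component of $S\setminus\Gamma$ and so has a point outside $B$. Lemma~\ref{cap} gives $8\pi\mu(\Delta)\ge0.9Rr$. Hence $\diam\gamma\le2r\le\mu(\Delta)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{flat}]
We enclose $\gamma$ in a random narrow cone with three faces. Near $\gamma$, its boundary cuts $S$ along closed curves made of three nearly straight arcs. Such a curve is nearly planar, and by Lemma~\ref{cap} so is the region it bounds.

Normalize so that $p=0$ and $r=1$, and put $m=\mu(\Sigma)$. We may assume that $m$ is less than a small absolute constant $m_0\le1/(24\pi)$, since $\gamma$ lies in a slab of width~$2$. We may also assume $S\not\subset B$, since otherwise $\Sigma=S$ and~\eqref{mu} applies. Let $\Sigma'$ be the component of $S\cap B(0,101)$ containing $0$, and fix $q\in\Sigma'$ with $|q|=100$. Put $\omega=10^{-3}$.

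\medskip\noindent\emph{Good planes.}
Call a plane $\Pi$ at distance at most $3$ from the origin \emph{good} if it satisfies Lemma~\ref{sections} and $\kappa(\Pi,\Sigma)\le12\pi m$. Let $\Omega$ be the disc $\Pi\cap\overline{B(0,R/2)}$. The components of $\Sigma\cap\Omega$ that meet $B(0,10^4)$ are the \emph{strands} of $\Pi$. They are components of $X\cap\Omega$, so their exits lie on $\partial\Omega$. By Lemma~\ref{sections}(iii), the strands of a good plane are arcs with both ends on $\partial\Omega$.

The chord between the ends of a strand passes within $10^4+12\pi mR$ of the centre of $\Omega$. Two such chords do not cross, because the strands are disjoint. They therefore make an angle $O(1/R+m)$. We fix $R$ large and $m_0$ small, so that all chords of all strands of a good plane are within angle $\omega$ of one line $\tau(\Pi)$.

A good plane has finitely many strands. Indeed, choose $b$ within angle $\omega$ of $\tau(\Pi)$, with finitely many local maxima on $X$. Each nonempty open and closed subset of $X\cap\{b\cdot x\ge0\}$ contains one of them, so this set has finitely many components. Along each strand, $b\cdot x$ is strictly monotone and changes sign. The point where it vanishes is an exit of one of these components, and each component has at most two exits.

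\medskip\noindent\emph{The cone.}
Take three coplanar unit vectors $u_1,u_2,u_3$ at angles $2\pi/3$ and a unit vector $u_0$ orthogonal to them, and apply a uniformly random rotation. Take $t_1,t_2,t_3$ independent and uniform in $[2,3]$. Put
\[
a_i=u_i\cos\omega+u_0\sin\omega,\qquad Q=\{x:a_i\cdot x\le t_i,\ i=1,2,3\},
\]
and let $\Pi_i=\{a_i\cdot x=t_i\}$. The cone $Q$ contains $\gamma$ in its interior. Its apex $o$ satisfies $2000\le|o|\le3100$. Its edges make an angle at most $2\omega$ with $-u_0$, so each face is a sector of half-angle at most $2\omega$. With positive probability:
\begin{enumerate}
\item[(a)] the three planes $\Pi_i$ are good;
\item[(b)] in each $\Pi_i$, all chords of strands make an angle at least $100\omega$ with the bisector of the face;
\item[(c)] $q$ is at distance more than $1$ from $Q$.
\end{enumerate}
Indeed, $\kappa(\Pi_i,\Sigma)$ has expectation at most $2\pi m$, so (a) has probability at least $1/2$ by Markov's inequality. Given a good $\Pi_i$, the direction of the bisector is uniform in $\Pi_i$. So (b) fails for this plane with probability at most $4\cdot101\omega/2\pi<0.07$. If (c) fails, then $a_i\cdot q\le4$, hence $u_i\cdot q\le5$, for $i=1,2,3$. Then $q$ is within distance $10$ of the line $\mathbb Ru_0$, which has probability less than $0.01$. We fix a cone satisfying (a)--(c).

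\medskip\noindent\emph{The curves.}
In $\Pi_i$, use coordinates centred at $o$, with $\xi$ along the bisector and $\eta$ across it. The face is $\{|\eta|\le\sigma\xi\}$ with $\sigma\le\tan2\omega$. A point $x\in\Sigma$ on the face, at distance $s\in(0,6000]$ from $o$, belongs to a strand. Call the part of this strand in the face a \emph{rung}. By (b), each point $y$ of the rung satisfies
\[
50\omega|x-y|\le|\eta(x)-\eta(y)|\le2\omega(2s+|x-y|),
\]
so $|x-y|\le s/12$. Also by (b), the functions $\eta\pm\sigma\xi$ are strictly monotone along the strand, in the same sense. As the ends of the strand are far from $x$, the rung is an arc from one edge of the face to the other, and it meets each edge once.

Each edge of $Q$ thus carries finitely many points of $\Sigma$ at distance in $(0,6000]$ from $o$. Rank them by that distance. Consider a rung with both ends ranked. It separates the face and is disjoint from the other rungs. These therefore match the points that precede one of its ends with the points that precede the other, and so its ends have equal rank.

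A point of $\Sigma'\cap\partial Q$ is at distance at most $3300$ from $o$. Starting with a rung through it, follow three successive rungs around the cone. They stay within $3300(13/12)^3<6000$ of $o$ and preserve rank, so they close up. Hence $\Sigma'\cap\partial Q$ is covered by finitely many disjoint simple closed curves $\Gamma_j\subset\Sigma\cap\partial Q\cap B(0,10^4)$, each made of three rungs. A rung has diameter at most $1000$, and any two of its chords make an angle at most $24\pi m$. So $\Gamma_j$ lies within $24000\pi m$ of a plane through its three corners.

Since $\Gamma_j$ is not a neck, some component $D_j$ of $S\setminus\Gamma_j$ lies in $B$, and hence in $\Sigma$. Since $S\not\subset B$, the curve $\Gamma_j$ separates $S$, and $D_j$ is one of its two sides. By Lemma~\ref{cap}, $D_j$ lies within $24008\pi m$ of the same plane. The same lemma, applied to the half-spaces containing $Q$, shows that $D_j$ lies within $8\pi m<1$ of $Q$. In particular $q\notin D_j$.

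\medskip\noindent\emph{One region contains $\gamma$.}
On $\Sigma'\setminus\partial Q$, consider the locally constant function
\[
\chi=\mathbf 1_Q+\sum_j\mathbf 1_{D_j}\pmod 2 .
\]
Let $x\in\Sigma'\cap\Gamma_j$ be a point other than a corner, lying in $\Pi_i$. By the Schoenflies theorem, $\Gamma_j$ cuts a small neighbourhood of $x$ in $S$ into two connected parts, exactly one of which is in $D_j$. Neither part meets $\Pi_i$. By Lemma~\ref{sections}(i) they lie on opposite sides of $\Pi_i$, so exactly one is in $Q$. Thus $\chi$ has the same value on both.

It follows that $\chi$ extends to a locally constant function on $\Sigma'$ minus the finitely many corners. This set is connected, so $\chi(0)=\chi(q)=0$. Since $0\in Q$, the origin lies in some $D_j$. The continuum $\gamma$ misses $\partial Q$, so $\gamma\subset D_j$, which proves the lemma.
\end{proof}

It remains to prove the two technical lemmas.

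\begin{proof}[Proof of Lemma~\ref{cap}]
Let $p\in U$ with $H=z(p)>0$. For $0<t<H$, let $U_t$ be the component of $U\cap\{z>t\}$ containing $p$. Its boundary is nonempty and lies in $\{z=t\}$. So $\diam U_t$ is a nonincreasing function of $t$ that is at least $H-t$. For $k\in\mathbb Z$, let $I_k$ be the interval of those $t$ with $2^k\le\diam U_t<2^{k+1}$, and let $\lambda_k$ be its length. Then $\sum\lambda_k=H$ and $\psi_k:=\lambda_k2^{-k-1}\le1$.

In a plane $\Pi$ on which $z$ is not constant, let $b_0$ be the direction of steepest ascent of $z$, and $b_\psi$ its rotation by the angle $\psi$. Let $L(\psi)$ be the measure of the planes for which $b_\psi$ has a local maximum on $U\cap\Pi$.

Suppose $|\psi|<\psi_k$, and choose $t<t'$ in $I_k$ with $t'-t>2^{k+1}|\psi|$. If $x\in U_{t'}\cap\Pi$, then every $y\in\partial U_t\cap\Pi$ satisfies
\[
b_\psi\cdot(x-y)\ge t'-t-|\psi|\,|x-y|>0 .
\]
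So the maximum of $b_\psi$ on $\overline{U_t}\cap\Pi$ is attained in $U_t$. This holds for almost every plane meeting $U_{t'}$, so $L(\psi)\ge2^{k-1}$. A sum of distinct powers of two is at most twice its largest term, which gives $L(\psi)\ge\frac14\sum_{k:\,|\psi|<\psi_k}2^k$. Therefore
\[
2\pi\mu(U)\ge\int_{-1}^1L(\psi)\,d\psi\ge\frac14\sum_k2^{k+1}\psi_k=\frac H4 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{sections}]
Property (i) holds almost everywhere because $\mu(S)$ is finite and because a function on $S$ has only countably many local extreme values.

Call \emph{triod} a triple of continua $A_1,A_2,A_3$ with a common point, none of which is contained in the union of the other two. We show that, in a family of parallel planes, only countably many sections contain a triod. Triangulate $S$ and fix a countable family of closed polygonal discs whose interiors form a base of its topology. Each triod has three disjoint discs $D_1,D_2,D_3$ in the family such that $A_i$ meets the interior of $D_i$ and misses the other two discs.

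If uncountably many sections contained triods, then for every $N$ we would find $N$ disjoint triods with the same discs. Replace each $A_i$ by a nearby simple polygonal path from the common point to its first contact with $D_i$. This yields $N$ disjoint tripods, each joining the three discs. Contracting the discs embeds $K_{3,N}$ in $S$, which contradicts Euler's formula for large $N$. So for almost every plane, $X$ contains no triod. Fix such a plane that also satisfies~(i).

If $Y$ had three exits, we could take disjoint small continua $J_1,J_2,J_3\subset X$ through them, none contained in $Y$. The sets $Y\cup J_i$ would form a triod. This proves~(ii).

For (iii), write $\kappa=\kappa(\Pi,Y)$. Call $b$ \emph{free} if each of $\pm b$ has finitely many local maxima on $X$, none of them in $Y$, and if all local extrema of the restriction of $b$ to $Y$ are strict. In any half-circle, the directions that are not free have measure at most $\kappa$.

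If $b$ is free, every local maximum $q$ of $b$ on $Y$ is an exit. Otherwise, for a small closed disc $V$ centred at $q$, the point $q$ would be a component of the compact set $X\cap V\cap\{b\cdot x\ge b\cdot q\}$. It would then have arbitrarily small open and closed neighbourhoods in this set. Each of these contains a local maximum of $b$ on $X$. As there are finitely many such maxima, $q$ would be one of them, which is excluded. The same holds for local minima. This settles the case where $Y$ is a point.

Otherwise, the minimum and the maximum of a free direction on $Y$ are two distinct exits $u$ and $v$. Let $b$ be any free direction with $b\cdot(v-u)>0$. By (ii), its minimum on $Y$ is at $u$ and its only local maximum on $Y$ is $v$. Hence every set $Y\cap\{b\cdot x\ge s\}$ is connected.

Suppose that two such directions $b,b'$ order two points of $Y$ differently, say $b\cdot y>b\cdot y'$ and $b'\cdot y'>b'\cdot y$. Then $y,y'\ne v$. The continuum $Y\cap\{b\cdot x\ge b\cdot y\}$ contains $v$ and $y$ but not $y'$. The continuum $Y\cap\{b'\cdot x\ge b'\cdot y'\}$ contains $v$ and $y'$ but not $y$. Together with a small continuum through $v$ that leaves $Y$, they form a triod, which is impossible.

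Now let a chord $yy'$ make an angle $\varphi\in(0,\pi/2]$ with $uv$. The sign of $b\cdot(y-y')$ divides the half-circle $\{b\cdot(v-u)>0\}$ into arcs of lengths $\varphi$ and $\pi-\varphi$. One of them has no free direction, so $\varphi\le\kappa$. Finally, take a free $b$ within angle $1/2$ of $v-u$. It is orthogonal to no chord, so it is injective on $Y$. Thus $Y$ is an arc from $u$ to $v$.
\end{proof}

\subsection{Generalizations}\label{general}

\paragraph{Coarser approximations.}
In Theorem~\ref{second}, the mesh no longer provides the disc required by Corollary~\ref{disc}. We use Lemma~\ref{flat} directly and count the necks.

\begin{proof}[Proof of Theorem~\ref{second}]
By~\eqref{E}, we have $\frac12F(P)\le E(P)\le F(P)+\frac12\sum_e\sin\theta_e$. For $j\ge0$, put $l=2^j\alpha/\sqrt n$ and consider the class of edges with $l\le l_e<2l$. For such an edge, let $p_e$ be the image of an endpoint and $\gamma_e$ the image of the five edges of $T_e$. This continuum lies within distance $r=6\rho l$ of $p_e$. Put $B_e=B(p_e,Rr)$. By low density, each $B_e$ meets $\lesssim1$ balls of the same class.

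If $B_e$ has no neck, Lemma~\ref{flat} and~\eqref{sine} give
\[
\sin\theta_e\lesssim\beta/\sqrt n+\mu(S\cap B_e)/l .
\]
Within a class, the last terms add up to $\lesssim\mu(S)/l\le2^{-j}M$. So these edges contribute $\lesssim\beta\sqrt n+M$ over all classes.

Among the balls of the class that have a neck, select greedily a fraction $\gtrsim1$ that are pairwise disjoint. Let $k\ge1$ be their number, and choose a neck in each. These $k$ disjoint curves cut $S$ into at least $k+1-g$ pieces. Each curve borders at most two pieces, so at most $2k/3$ pieces are bordered by three curves or more. Thus at least $k/3-g$ pieces $U$ are bordered by one or two curves.

Each of these has $\mu(U)\gtrsim l$. If $U$ is bordered by a single neck $\Gamma$, it is a component of $S\setminus\Gamma$. It therefore leaves the corresponding ball, and Lemma~\ref{cap} applies. Suppose that $U$ is bordered by the necks of $B_e$ and $B_{e'}$. The planes separating $B(p_e,Rr/10)$ from $B(p_{e'},Rr/10)$ have measure $\gtrsim l$. Each meets $U$ in a nonempty compact set, and so has $\kappa(\Pi,U)\ge2\pi$.

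The pieces are disjoint, so $k\lesssim\mu(S)/l+g$. Hence the class has $\lesssim2^{-j}M+g$ edges whose ball has a neck. A ball with a neck does not contain $S$, so $l\le\diam S\le2\silh(S)$, that is, $2^j\le2M$. This leaves $\lesssim\log(2+M)$ classes, and summing over them completes the proof.
\end{proof}

Suppose that any two points of $S$ are joined in $S$ by a path of length at most a constant times their distance, as on convex, polyhedral and Lipschitz surfaces. Then the map $f$ exists, with $\beta=0$ and a larger $\rho$, for every fat polyhedron whose vertices lie on $S$. For such meshes Theorem~\ref{second} needs no further approximation hypothesis. In particular, the mesh need not follow the creases and corners of $S$.

\paragraph{Other viewpoints.}
Both proofs bound $\sum_e\theta_e$. As observed in~\cite{GL}, such a bound carries over to every distribution of viewpoints under which each edge is on the silhouette with probability $O(\theta_e)$. The uniform distribution in a fixed ball is an example.

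\section{Conclusion}\label{concl}

For well-shaped meshes, the $O(\sqrt n)$ bound on the average silhouette does not require the faces to approximate the surface to second order. Accurate vertices and a first-order fit are enough, because the silhouettes of the surface already control how far it departs from a plane.

Our constants come from crude estimates and are much larger than those of~\cite{GL}. It would be useful to find realistic values for $c$ and $C$. We also do not know whether the degree bound in the definition of a regular vertex, or the genus term in Theorem~\ref{second}, can be removed.

\end{document}
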